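\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bLip}{C_{b,Lip}}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\title{A short proof of Girsanov's formula\\ for $G$-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Osuka's Girsanov formula for multidimensional
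$G$-Brownian motion. The weighted $G$-expectation of a cylinder functional
of the drifted process is computed from a finite backward recursion of
Gaussian integrals. The drift does not occur in the recursion, so the formula
follows by comparison with zero drift. We use only the Denis--Hu--Peng
representation of $G$-expectation and classical stochastic calculus.
No regularity of the $G$-heat equation is needed, and the nondegeneracy
assumption of the original theorem is dropped.

\medskip\noindent
\textbf{Key words}: $G$-Brownian motion, $G$-expectation, Girsanov's formula,
upper expectation, dynamic programming.
\end{abstract}

\section{Introduction}

Peng's $G$-Brownian motion \cite{Peng07,Peng08} models a noise whose volatility
is known only to lie in a given set $\Theta$ of matrices. It is defined under a
sublinear expectation $\E$, the $G$-expectation, and has an It\^o calculus of its
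own. Girsanov's formula in this calculus says that the drifted process
$\hat B=B-\int d\qv{B}\,h$ is again a $G$-Brownian motion once $\E$ is weighted by
the stochastic exponential $D$ of $\int h\cdot dB$. Osuka \cite{Osuka} proved it
in every dimension, assuming that $\Theta$ is uniformly nondegenerate and that $D$
is a symmetric $G$-martingale.

In this paper we prove Osuka's theorem by an elementary argument, which makes no
use of nondegeneracy. To a cylinder functional $\vp$ we attach a number $V$,
obtained by repeatedly taking Gaussian averages and maxima over finite subsets of
$\Theta$. We then show that
\begin{equation}\label{intro}
  \E[\vp(\hat B)D_T]=V
\end{equation}
for every $h$ for which $D$ is a symmetric $G$-martingale. The definition of $V$
does not involve $h$, and for $h=0$ the left-hand side is $\E[\vp(B)]$. This is the
formula.

Earlier proofs rest on smooth solutions of the $G$-heat equation, and thus on the
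regularity theory of fully nonlinear parabolic equations. Xu--Shang--Zhang
\cite{XSZ} treat dimension one through a L\'evy-type characterization of
$G$-Brownian motion. Hu--Ji--Liu \cite{HJL} later obtained such a characterization
in general, by perturbing the equation to a nondegenerate one. Osuka
characterizes conditional $G$-expectations and symmetric $G$-martingales in terms
of classical ones, and applies It\^o's formula to $C^{1,2}$ solutions in order to
represent $\E$ over an enlarged class of martingale measures. Hu--Ji--Peng--Song
\cite{HJPS} handle bounded drifts of a more general form, for nondegenerate $G$,
through the theory of $G$-backward stochastic differential equations. Liu
\cite{Liu} deduces a degenerate version from the nondegenerate theorem by
perturbation, under $G$-Novikov's condition and an additional exponential moment of
$\int_0^T|h_t|^2dt$. The proof below needs none of these tools. Their place is
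taken by Lemma~\ref{key}, whose proof consists of one conditioning and one
approximation by step processes.

Our ingredients have the following origins. From \cite{Osuka} we take the plan of
combining the representation of Denis--Hu--Peng \cite{DHP} with the classical
Girsanov theorem, and the idea of building a volatility process one time interval
after another. Backward recursion over step controls is a standard method of
stochastic control, as is its consequence that the value of a problem does not
depend on the filtration; see \cite{Nisio,Krylov,FS,ET}. For $G$-expectation, a
probabilistic proof of that consequence, by discretization and randomization, is
due to Dolinsky--Nutz--Soner \cite[Proposition~3.5]{DNS}; it could replace the
PDE step in \cite{Osuka}. What we add is the observation that the recursion
computes the weighted expectation itself. Both inequalities in \eqref{intro} then
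come from the same lemma, and no enlarged class of measures is ever introduced.

Sections~\ref{s2}--\ref{s4} recall definitions and the representation of
\cite{DHP}. The theorem and its proof are in Section~\ref{s5}.

\subsection{Notation}
\begin{itemize}
\item $\bLip(\R^n)$: the bounded Lipschitz functions on $\R^n$.
\item $A^*$ and $\|A\|=\sqrt{\mathrm{tr}[AA^*]}$: the transpose and the norm of a
  matrix $A$.
\item $E_P$: expectation under a probability measure $P$.
\end{itemize}

\section{Sublinear expectation spaces}\label{s2}

Our reference for this section and the next is \cite{Peng19}. Let $\cH$ be a vector
lattice of real functions on a set $\Omega$, containing the constants, such that
$\vp(X)\in\cH$ whenever $X\in\cH^n$ and $\vp\in\bLip(\R^n)$.

\begin{defi}
A \textbf{sublinear expectation} is a map $\E:\cH\to\R$ that is monotone,
subadditive and positively homogeneous, and preserves constants. We then call
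$(\Omega,\cH,\E)$ a \textbf{sublinear expectation space}. A vector $Y\in\cH^m$ is
\textbf{independent} from $X\in\cH^n$ if
\[
  \E[\vp(X,Y)]=\E\big[\E[\vp(x,Y)]\big|_{x=X}\big]
  \quad\text{for all }\vp\in\bLip(\R^{n+m}).
\]
\end{defi}

\section{$\bm G$-Brownian motion and $\bm G$-expectation}\label{s3}

Fix $T>0$ and a nonempty compact set $\Theta\subset\R^{d\times d}$. From now on
$\Omega$ is the space of continuous paths $[0,T]\to\R^d$ starting at $0$, and $B$
is its coordinate process.

\subsection{$\bm G$-Brownian motion and $\bm G$-expectation}

Put $G(A)=\frac12\sup_{\gamma\in\Theta}\mathrm{tr}[\gamma\gamma^*A]$ for symmetric
$A$. For $\vp\in\bLip(\R^d)$, let $u_\vp$ be the viscosity solution of the $G$-heat
equation $\partial_tu=G(D^2u)$, $u(0,\cdot)=\vp$.

\begin{defi}\label{GBM}
A family $X_t\in\cH^d$, $0\le t\le T$, is a \textbf{$\bm G$-Brownian motion} on
$(\Omega,\cH,\E)$ if
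\begin{enumerate}[(i)]
\item $X_0=0$;
\item $\E[\vp(X_t-X_s)]=u_\vp(t-s,0)$ for $s<t$ and $\vp\in\bLip(\R^d)$;
\item $X_{t_n}-X_{t_{n-1}}$ is independent from $(X_{t_1},\dots,X_{t_{n-1}})$ for
  $t_1<\dots<t_n$.
\end{enumerate}
\end{defi}

Let $\bLip(\Omega_t)$ consist of the functionals $\vp(B_{s_1},\dots,B_{s_m})$ with
$s_i\le t$ and $\vp$ bounded and Lipschitz. Applied to $B$, rules (ii) and (iii)
determine a sublinear expectation $\E$ on $\bLip(\Omega_T)$, the
\textbf{$\bm G$-expectation}. For $p\ge1$, let $\cL^p_G(\Omega_t)$ be the completion
of $\bLip(\Omega_t)$ for $\E[|\cdot|^p]^{1/p}$. We omit the subscript $t$ when $t=T$.
The functional $\E$ extends by continuity to $\cL^1_G(\Omega)$, and $B$ is a
$G$-Brownian motion on $(\Omega,\cL^1_G(\Omega),\E)$.

\subsection{It\^o's integral for $\bm G$-Brownian motion}\label{ito}

The space $M^p_G(\Omega)$ is the completion, for
$(\int_0^T\E[|\cdot|^p]\,dt)^{1/p}$, of the step processes
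$\sum_k\xi_k\mathbf 1_{[t_k,t_{k+1})}$ with $\xi_k\in\cL^p_G(\Omega_{t_k})$.
Integrals over $[0,t]$ are finite sums for step integrands and are extended by
continuity. This defines first the integral against $B^i$, as a map
$M^2_G(\Omega)\to\cL^2_G(\Omega_t)$; then the matrix $\qv{B}_t$ with entries
\[
  \qv{B^i,B^j}_t=B^i_tB^j_t-\int_0^tB^i_s\,dB^j_s-\int_0^tB^j_s\,dB^i_s;
\]
and finally the integral against $\qv{B^i,B^j}$, as a map
$M^1_G(\Omega)\to\cL^1_G(\Omega_t)$. Vector and matrix integrals are formed from
their components.

\subsection{$\bm G$-martingales}

Let $\E_s$ be Peng's conditional $G$-expectation; in particular $\E_0=\E$.
A process $X$ is a \textbf{symmetric $\bm G$-martingale} if
$X_t\in\cL^1_G(\Omega_t)$ and $\E_s[\pm X_t]=\pm X_s$ for $s\le t$. We shall use only
the case $s=0$, $t=T$.

\section{An upper expectation for $\bm G$-expectation}\label{s4}

Let $W$ be a $d$-dimensional Brownian motion under a probability measure $P$, with
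augmented natural filtration $\F^W=(\cF^W_t)_{t\le T}$. Let $\cA$ be the set of
$\Theta$-valued $\F^W$-progressive processes. For $\theta\in\cA$ and a Borel function
$X$ on $\Omega$, write
\[
  B^\theta=\int_0^\cdot\theta_s\,dW_s,\qquad
  \bar\E[X]=\sup_{\theta\in\cA}E_P[X(B^\theta)],
\]
the latter whenever the expectations exist.

\begin{thm}[{\cite[Theorem~54]{DHP}}]\label{rep}
The space $\cL^1_G(\Omega_t)$ is the closure of $\bLip(\Omega_t)$, for the norm
$\bar\E[|\cdot|]$, among the Borel functions of the path up to time $t$. Here $X$ and
$X'$ are identified when $\bar\E[|X-X'|]=0$. Moreover, $\E=\bar\E$ on
$\cL^1_G(\Omega)$.
\end{thm}

We always work with such Borel representatives. Evaluation at $B^\theta$ turns the
integrals of Section~\ref{ito} into classical ones, as follows. By
Theorem~\ref{rep}, the map $h\mapsto h^\theta:=h(B^\theta)$ on step processes extends
continuously from $M^p_G(\Omega)$ to the progressive processes in
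$L^p(dt\times P)$, $p=1,2$. A $G$-integral of $h$, evaluated at $B^\theta$, is the
corresponding classical integral of $h^\theta$: for step processes the two are the
same finite sum, and both are continuous in $h$ with values in $L^1(P)$. Applying
this first to the definition of $\qv{B}$ gives
$\qv{B}_t(B^\theta)=\int_0^t\theta_s\theta_s^*\,ds$. Thus, almost surely for each $t$,
\begin{equation}\label{dict}
  \text{$dB$, $d\qv{B}$ and $h$ become $\theta\,dW$, $\theta\theta^*ds$ and $h^\theta$,
  respectively.}
\end{equation}

\section{Main result}\label{s5}

\subsection{A backward recursion}\label{rec}

Fix $s_1,\dots,s_m\in[0,T]$ and $\vp\in\bLip((\R^d)^m)$. For a process $Y$,
abbreviate $\vp(Y_{s_1},\dots,Y_{s_m})$ to $\vp(Y)$.

A \textbf{grid} $\pi$ consists of a partition $0=t_0<\dots<t_n=T$ containing
$s_1,\dots,s_m$, and a nonempty finite set $F\subset\Theta$ listed in some order. A
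\textbf{$\bm\pi$-step process} is an element of $\cA$ that equals, on each
$(t_k,t_{k+1}]$, an $F$-valued $\cF^W_{t_k}$-measurable random variable $\xi_k$.

Given $\pi$, define $f_n$ by $f_n(Y_{t_0},\dots,Y_{t_n})=\vp(Y)$. Let $\mu_k$ be the
centered Gaussian law with covariance $(t_{k+1}-t_k)I_d$, and for $k=n-1,\dots,0$ put
\begin{equation}\label{bell}
  f_k(x_0,\dots,x_k)=\max_{\gamma\in F}
  \int_{\R^d}f_{k+1}(x_0,\dots,x_k,x_k+\gamma z)\,\mu_k(dz).
\end{equation}
Let $g_k(x_0,\dots,x_k)$ be the first element of $F$ attaining the maximum. Since $F$
is finite, $f_k$ and $g_k$ are bounded Borel functions. Set
\[
  v_\pi=f_0(0),\qquad V=\sup_\pi v_\pi .
\]
The number $V$ depends only on $\Theta$, $T$, $\vp$ and $s_1,\dots,s_m$.

By an \textbf{$\F^W$-Brownian motion} under a probability measure $Q$ we mean an
$\F^W$-adapted Brownian motion $Z$ such that $Z_t-Z_s$ is independent of $\cF^W_s$
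for $s<t$. It need not generate $\F^W$.

\begin{lem}\label{key}
Let $Q$ be a probability measure equivalent to $P$, and let $Z$ be an
$\F^W$-Brownian motion under $Q$. Let $\theta\in\cA$ and
$Y=\int_0^\cdot\theta_s\,dZ_s$.
\begin{enumerate}[\rm(a)]
\item If $\theta$ is a $\pi$-step process, then $E_Q[\vp(Y)]\le v_\pi$. Equality
  holds if $\xi_k=g_k(Y_{t_0},\dots,Y_{t_k})$ a.s.\ for every $k$.
\item For arbitrary $\theta$, we have $E_Q[\vp(Y)]\le V$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $Y_{t_{k+1}}=Y_{t_k}+\xi_k(Z_{t_{k+1}}-Z_{t_k})$, where the increment of
$Z$ has law $\mu_k$ and is independent of $\cF^W_{t_k}$. Hence
\begin{align*}
  E_Q\big[f_{k+1}(Y_{t_0},\dots,Y_{t_{k+1}})\,\big|\,\cF^W_{t_k}\big]
  &=\int f_{k+1}(Y_{t_0},\dots,Y_{t_k},Y_{t_k}+\xi_kz)\,\mu_k(dz)\\
  &\le f_k(Y_{t_0},\dots,Y_{t_k}),
\end{align*}
with equality when $\xi_k=g_k(Y_{t_0},\dots,Y_{t_k})$. Take expectations and iterate
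from $k=n-1$ down to $0$.

(b) Let $\ve>0$. Adapted step processes are dense among the bounded progressive
ones in $L^2(dt\times Q)$ \cite[Lemma~3.2.4]{KS}, so there is a matrix-valued adapted
step process $\zeta$ within $\ve$ of $\theta$. Add $s_1,\dots,s_m$ to its partition,
and take a finite $\ve$-net $F\subset\Theta$; this gives a grid $\pi$. Let $\eta_t$ be
the first element of $F$ nearest to $\zeta_t$. Then $\eta$ is a $\pi$-step process, and
\[
  \|\eta_t-\theta_t\|\le\mathrm{dist}(\zeta_t,F)+\|\zeta_t-\theta_t\|
  \le\ve+2\|\zeta_t-\theta_t\|.
\]
If $L$ is a Lipschitz constant of $\vp$, then It\^o's isometry and (a) give
\[
  E_Q[\vp(Y)]\le E_Q\Big[\vp\Big(\int_0^\cdot\eta_s\,dZ_s\Big)\Big]
  +L\sqrt m\,(\sqrt T+2)\ve
  \le V+L\sqrt m\,(\sqrt T+2)\ve .
\]
Let $\ve\to0$.
\end{proof}

\subsection{Girsanov's formula for $\bm G$-Brownian motion}

For $h\in(M^2_G(\Omega))^d$, put
\[
  D_t=\exp\Big(\int_0^th_s\cdot dB_s-\frac12\int_0^th_s\cdot(d\qv{B}_s\,h_s)\Big),
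  \qquad
  \hat B_t=B_t-\int_0^t(d\qv{B}_s\,h_s).
\]
Note that $\hat B_t\in(\cL^1_G(\Omega_t))^d$. Let $\hat C_{b,Lip}(\Omega)$ be the space
of bounded Lipschitz functions of finitely many of the $\hat B_t$. The following is
Theorem~5.3 of \cite{Osuka}, without its hypothesis that
$\gamma\gamma^*\ge\sigma_0I_d$ on $\Theta$ for some $\sigma_0>0$.

\begin{thm}\label{main}
Suppose that $D$ is a symmetric $G$-martingale. Then
\begin{equation}\label{hatE}
  \hat\E[X]:=\E[XD_T],\qquad X\in\hat C_{b,Lip}(\Omega),
\end{equation}
is a sublinear expectation. Extend it by continuity to the completion $\hat\cH$ of
$\hat C_{b,Lip}(\Omega)$ for $\hat\E[|\cdot|]$. Then $\hat B$ is a $G$-Brownian motion
on $(\Omega,\hat\cH,\hat\E)$.
\end{thm}

We first translate the statement into classical terms and check that it is
meaningful. The hypothesis gives $\E[D_T]=1$ and $\E[-D_T]=-1$. By
Theorem~\ref{rep}, therefore,
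\begin{equation}\label{one}
  E_P[D_T(B^\theta)]=1\quad\text{for every }\theta\in\cA.
\end{equation}
With $b^\theta=\theta^*h^\theta$, we see from \eqref{dict} that
\[
  D_T(B^\theta)=\exp\Big(\int_0^Tb^\theta_s\cdot dW_s
  -\frac12\int_0^T|b^\theta_s|^2ds\Big),
  \qquad
  \hat B_t(B^\theta)=\int_0^t\theta_s\,(dW_s-b^\theta_s\,ds).
\]
The classical Girsanov theorem \cite[Section~3.5]{KS} says that, when this
exponential has mean one, $W^\theta:=W-\int_0^\cdot b^\theta_s\,ds$ is an
$\F^W$-Brownian motion under the equivalent probability measure
$dQ_\theta:=D_T(B^\theta)\,dP$, and that integrals against $W^\theta$ may be computed
under either measure. Thus
\begin{equation}\label{gir}
  \hat B_t(B^\theta)=\int_0^t\theta_s\,dW^\theta_s\quad\text{a.s., for each }t.
\end{equation}

\begin{lem}\label{wd}
The right-hand side of \eqref{hatE} is well defined, and
\begin{equation}\label{upper}
  \hat\E[X]=\sup_{\theta\in\cA}E_{Q_\theta}[X(B^\theta)],
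  \qquad X\in\hat C_{b,Lip}(\Omega).
\end{equation}
In particular, $\hat\E$ is a sublinear expectation. Moreover,
$\hat B_t\in\hat\cH^d$ for every $t$.
\end{lem}

\begin{proof}
Being a bounded Lipschitz function of elements of $\cL^1_G(\Omega)$, $X$ belongs to
$\cL^1_G(\Omega)$. Take $X_i\to X$ and $U_j\to D_T$ in that space, with
$X_i,U_j\in\bLip(\Omega)$. Then $X_iU_j\in\bLip(\Omega)$ and
\[
  \bar\E[|XD_T-X_iU_j|]\le\sup|X|\;\bar\E[|D_T-U_j|]+\sup|U_j|\;\bar\E[|X-X_i|].
\]
Letting $i\to\infty$ and then $j\to\infty$ shows that $XD_T\in\cL^1_G(\Omega)$. Now
\eqref{upper} is Theorem~\ref{rep}.

Consequently $\hat\cH$ is the closure of $\hat C_{b,Lip}(\Omega)$ for the norm
$\bar\E[|\cdot|D_T]$. In this norm, by \eqref{gir} and It\^o's isometry, the distance
from $\hat B^i_t$ to its truncation $(\hat B^i_t\wedge N)\vee(-N)$ is at most
\[
  \frac1N\sup_{\theta\in\cA}E_{Q_\theta}\big[|\hat B_t(B^\theta)|^2\big]
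  \le\frac TN\sup_{\gamma\in\Theta}\|\gamma\|^2 ,
\]
which tends to $0$ as $N\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}
Take $\vp$ and $V$ as in Section~\ref{rec}. We claim that
\begin{equation}\label{claim}
  \hat\E[\vp(\hat B)]=V.
\end{equation}
By \eqref{upper} and \eqref{gir}, the left-hand side is the supremum over
$\theta\in\cA$ of
\[
  J(\theta):=E_{Q_\theta}\Big[\vp\Big(\int_0^\cdot\theta_s\,dW^\theta_s\Big)\Big].
\]

(i) \emph{Upper bound.} Lemma~\ref{key}(b), with $(Q,Z)=(Q_\theta,W^\theta)$, gives
$J(\theta)\le V$ for every $\theta$.

(ii) \emph{Lower bound.} Fix a grid $\pi$. We construct a continuous adapted process
$X$ interval by interval, starting from $X_0=0$. Suppose that $X$ is known on
$[0,t_k]$. Since $\hat B_{t_j}$ is a Borel function of the path up to time $t_j$, the
variables $\hat B_{t_j}(X)$, $j\le k$, are already determined and are
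$\cF^W_{t_k}$-measurable. Put
\[
  \xi_k=g_k\big(\hat B_{t_0}(X),\dots,\hat B_{t_k}(X)\big),\qquad
  X_t=X_{t_k}+\xi_k(W_t-W_{t_k})\quad(t_k<t\le t_{k+1}).
\]
Then $X=B^\theta$ for the $\pi$-step process $\theta$ with values $\xi_k$. By
\eqref{gir}, $Y=\int_0^\cdot\theta_s\,dW^\theta_s$ satisfies
$Y_{t_j}=\hat B_{t_j}(X)$ a.s., so that $\xi_k=g_k(Y_{t_0},\dots,Y_{t_k})$ a.s. The
equality case of Lemma~\ref{key}(a), with $(Q,Z)=(Q_\theta,W^\theta)$, gives
$J(\theta)=v_\pi$. As $\pi$ is arbitrary, \eqref{claim} follows.

Now apply \eqref{claim} also to $h=0$, for which $D\equiv1$, $\hat B=B$ and
$\hat\E=\E$. The number $V$ is the same, so
\[
  \hat\E[\vp(\hat B_{s_1},\dots,\hat B_{s_m})]=\E[\vp(B_{s_1},\dots,B_{s_m})]
\]
for all $s_1,\dots,s_m$ and all bounded Lipschitz $\vp$. Every expectation in
conditions (ii) and (iii) of Definition~\ref{GBM}, including the inner one in the
definition of independence, is of this form. These conditions therefore pass from
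$(B,\E)$ to $(\hat B,\hat\E)$. Finally, $\hat B_0=0$.
\end{proof}

\begin{rem}
Identity \eqref{gir} alone does not prove the theorem. The control $\theta$ is a
functional of $W$ and need not be one of $W^\theta$, while $W^\theta$ and $Q_\theta$
themselves vary with $\theta$. Step (i) overcomes the first difficulty, because
Lemma~\ref{key} allows controls adapted to a filtration larger than that of $Z$.
Step (ii) overcomes the second, because the maximizer $g_k$ needs only the past of
$\hat B$.
\end{rem}

\subsection{$\bm G$-Novikov's condition}

Write $A_T=\int_0^Th_s\cdot(d\qv{B}_s\,h_s)$. By \cite[Proposition~5.10]{Osuka}, $D$ is
a symmetric $G$-martingale if $\bar\E[\exp(\frac12(1+\ve)A_T)]<\infty$ for some
$\ve>0$, whether or not $\Theta$ is degenerate. Theorem~\ref{main} thus shows that
the additional exponential moment assumed in \cite{Liu} can be omitted. If the
weighted expectation is defined through $\bar\E$, our proof also gives the exact
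condition for the formula.

\begin{prop}
Let $h\in(M^2_G(\Omega))^d$, and replace \eqref{hatE} by $\hat\E[X]:=\bar\E[XD_T]$.
Then the conclusion of Theorem~\ref{main} holds if and only if \eqref{one} holds. In
particular, it holds if $\bar\E[\exp(\frac12A_T)]<\infty$.
\end{prop}

\begin{proof}
The martingale hypothesis was used only to obtain \eqref{one} and to place $XD_T$ in
$\cL^1_G(\Omega)$. The latter is no longer needed, since \eqref{upper} now holds by
definition. So \eqref{one} is sufficient. Conversely, a sublinear expectation
satisfies $\hat\E[\pm1]=\pm1$, which is \eqref{one}. For the last assertion, note that
$A_T(B^\theta)=\int_0^T|b^\theta_s|^2ds$. By Novikov's criterion
\cite[Corollary~3.5.13]{KS}, finiteness of
$E_P[\exp(\frac12\int_0^T|b^\theta_s|^2ds)]$ implies $E_P[D_T(B^\theta)]=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DHP} L.~Denis, M.~Hu and S.~Peng,
Function spaces and capacity related to a sublinear expectation: application to
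$G$-Brownian motion paths, Potential Anal.\ \textbf{34} (2011), 139--161.

\bibitem{DNS} Y.~Dolinsky, M.~Nutz and H.~M.~Soner,
Weak approximation of $G$-expectations,
Stochastic Process.\ Appl.\ \textbf{122} (2012), 664--675; arXiv:1103.0575.

\bibitem{ET} N.~El~Karoui and X.~Tan,
Capacities, measurable selection and dynamic programming. Part II: Application in
stochastic control problems, arXiv:1310.3364.

\bibitem{FS} W.~H.~Fleming and H.~M.~Soner,
\emph{Controlled Markov Processes and Viscosity Solutions}, 2nd ed., Springer, 2006.

\bibitem{HJPS} M.~Hu, S.~Ji, S.~Peng and Y.~Song,
Comparison theorem, Feynman--Kac formula and Girsanov transformation for BSDEs driven
by $G$-Brownian motion, Stochastic Process.\ Appl.\ \textbf{124} (2014), 1170--1195.

\bibitem{HJL} M.~Hu, X.~Ji and G.~Liu,
L\'evy's martingale characterization and reflection principle of $G$-Brownian motion,
arXiv:1805.11370.

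\bibitem{KS} I.~Karatzas and S.~E.~Shreve,
\emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

\bibitem{Krylov} N.~V.~Krylov,
\emph{Controlled Diffusion Processes}, Springer, 1980.

\bibitem{Liu} G.~Liu,
Girsanov theorem for $G$-Brownian motion: the degenerate case, arXiv:1808.01825.

\bibitem{Nisio} M.~Nisio,
On a non-linear semi-group attached to stochastic optimal control,
Publ.\ Res.\ Inst.\ Math.\ Sci.\ \textbf{12} (1976), 513--537.

\bibitem{Osuka} E.~Osuka,
Girsanov's formula for $G$-Brownian motion,
Stochastic Process.\ Appl.\ \textbf{123} (2013), 1301--1318; arXiv:1106.2387.

\bibitem{Peng07} S.~Peng,
$G$-expectation, $G$-Brownian motion and related stochastic calculus of It\^o type,
in: \emph{Stochastic Analysis and Applications}, Abel Symp.\ 2, Springer, 2007,
541--567.

\bibitem{Peng08} S.~Peng,
Multi-dimensional $G$-Brownian motion and related stochastic calculus under
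$G$-expectation, Stochastic Process.\ Appl.\ \textbf{118} (2008), 2223--2253.

\bibitem{Peng19} S.~Peng,
\emph{Nonlinear Expectations and Stochastic Calculus under Uncertainty},
Springer, 2019.

\bibitem{XSZ} J.~Xu, H.~Shang and B.~Zhang,
A Girsanov type theorem under $G$-framework,
Stoch.\ Anal.\ Appl.\ \textbf{29} (2011), 386--406.

\end{thebibliography}

\end{document}
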